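\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\title{Topological complexity of points on a tree by counting in branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scheirer computed the topological complexity of the spaces of $n$ ordered and $n$ unordered points on a tree, for all large $n$ and for many smaller $n$, by calculating in the cohomology ring described by Farley and Sabalka. We give a short proof of his entire theorem which needs no description of that ring. Counting the points in three regions around a vertex covers the configuration space by three open sets with no common point, and so maps it to a circle. These maps distinguish the coordinate circles of two tori, which gives the lower bound. The upper bound comes from sliding points toward a root.
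\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To plan motion in a space $X$ is to assign to each pair $(x,y)\in X\times X$ a path from $x$ to $y$. Such an assignment can seldom be made continuous on all of $X\times X$, and Farber \cite{FarberTC} proposed counting how many continuous pieces are needed. Paths are given the compact-open topology.

\begin{defn}
The topological complexity $TC(X)$ of a path-connected space $X$ is the least number of open sets covering $X\times X$ on each of which a path from $x$ to $y$ can be chosen continuously in $(x,y)$.
\end{defn}

We consider $n$ robots moving without collision on a finite tree $\Gamma$. If the robots are labeled, their positions form the space $C^n(\Gamma)$ of $n$-tuples of distinct points of $\Gamma$. If they are not, we obtain the quotient $UC^n(\Gamma)$, the space of $n$-element subsets of $\Gamma$. A vertex is \emph{essential} if its degree is at least 3, and an \emph{arc} is an embedded copy of $[0,1]$ in $\Gamma$. We call a family of $k$ oriented arcs \emph{anchored} if its endpoints are $2k$ distinct essential vertices; for such a family, $r'$ denotes the number of vertices of degree greater than 3 that are not among these endpoints. \emph{Allowable} families are recalled in Definition \ref{defn:allowable}. Section \ref{sec:planning} contains a new proof of the main theorem of \cite{Scheirer}:

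\begin{thm}[Scheirer]\label{thm:main}
Let $\Gamma$ be a tree with $m\ge1$ essential vertices, of which $s$ have degree 3 and $r$ have larger degree.
\begin{enumerate}
\item Let $k$ be the least size of a family of oriented arcs that is allowable for the set of all vertices of degree 3, with $k=0$ if $s=0$. For every $n\ge 2m+k$,
\[
TC(C^n(\Gamma))=TC(UC^n(\Gamma))=2m+1.
\]
\item Let $n=2q+\epsilon<2m$, where $q\ge1$ and $\epsilon\in\{0,1\}$. Then
\[
TC(C^n(\Gamma))=TC(UC^n(\Gamma))=2q+1
\]
in each of the following cases.
\begin{enumerate}
\item $s\ge2(q-r)$.
\item $s<2(q-r)$, $\epsilon=0$, and some anchored family of $k\ge1$ arcs is allowable for a set $\mathcal W$ of at least $q-r'-k$ vertices of degree 3.
\item $s<2(q-r)$, $\epsilon=1$, and the interior of some arc $A_0$ contains a set $\mathcal W'$ of $s'\le q$ vertices of degree 3 with the following property. Either $s'\ge q-r$, or some anchored family of $k\ge 1$ arcs, with no endpoint in $\mathcal W'$, is allowable for a set $\mathcal W$ that is disjoint from $\mathcal W'$ and consists of at least $q-r'-k-s'$ vertices of degree 3.
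\end{enumerate}
\end{enumerate}
\end{thm}

Farber \cite{FarberGraphs} treated the ordered spaces for $n\ge2m$, and L\"utgehetmann and Recio-Mitter \cite{LRM} extended his argument to all $n$. The unordered spaces are harder, since one cannot project onto a chosen pair of robots. Scheirer's proof uses the discrete Morse theory of Farley and Sabalka \cite{FS}, their description of the cohomology ring \cite{FSring}, and Farley's procedure for rewriting products in a basis \cite{Farley}. Hoekstra-Mendoza \cite{HM} generalized the result to higher topological complexity, again through cup products of critical cells. Knudsen \cite{KnudsenStable} worked instead with fundamental groups and asphericity, and obtained the value $2m+1$ for the unordered spaces of a large class of graphs when $m\ge 2$ and $n\ge2m+s$; see also \cite{JS}. For trees this range is contained in that of part (1), because one short arc through each vertex of degree 3 shows that $k\le s$.

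Our lower bound follows a known plan: evaluate zero-divisors on a pair of tori. The plan goes back to \cite{FarberGraphs}, is used in \cite{LRM}, and is explained in Knudsen's survey \cite[\S2.1]{KnudsenSurvey}. Our tori are modeled on Scheirer's two critical cells. The idea of recording how the points are distributed around one vertex is present in the cloud diagrams of \cite{FSring} and in Knudsen's maps to configuration spaces of local graphs with sinks \cite{KnudsenStable}, which he relates to \cite{LRM}. What we add is Lemma \ref{lemma:circle}, which produces the necessary cohomology classes directly from a cover by three open sets. No model of the configuration space enters the lower bound, and every case of Theorem \ref{thm:main} follows from the single criterion of Lemma \ref{lemma:lower}. We also give a short proof of the dimension estimate behind the upper bound. Apart from basic algebraic topology, we quote only Theorems \ref{thm:abrams} and \ref{thm:farber}.

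\section{Configuration spaces of points on trees}\label{sec:config}

Throughout, $\Gamma$ is a finite tree with $m\ge1$ essential vertices and edges of length one, $n\ge2$, and
\[
\ell=\min\{m,\lfloor n/2\rfloor\}.
\]
The \emph{branches} at a vertex $v$ are the components of $\Gamma-\{v\}$. They are open, and there is one for each edge at $v$.

\begin{defn}\label{defn:allowable}
Let $A_1,\dots,A_k$ be oriented arcs, with $A_i$ running from $a_i$ to $b_i$. For a branch $B$ at a vertex, put
\[
\eta(B)=|\{i:a_i\in B\}|-|\{i:b_i\in B\}|.
\]
The family is allowable for a set $\mathcal W$ of vertices if each $v\in\mathcal W$ differs from all the $a_i$ and $b_i$ and has a branch $B$ with $\eta(B)\ne0$.
\end{defn}

In \cite{Scheirer}, the number $\eta(B)$ is defined by counting, with signs, the arcs through $v$ that use the edge leading into $B$. The two definitions agree. Indeed, if $v$ is not an endpoint of $A_i$, then $A_i$ reaches $v$ along that edge exactly when $a_i\in B$ and $b_i\notin B$, and leaves $v$ along it exactly when $b_i\in B$ and $a_i\notin B$.

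For the upper bound we use Abrams's cube complexes. Let $D^n(\Gamma)\subset C^n(\Gamma)$ be the union of the products $c_1\times\dots\times c_n$ in which the $c_i$ are pairwise disjoint vertices or closed edges, and let $UD^n(\Gamma)$ be its image in $UC^n(\Gamma)$.

\begin{thm}[\cite{Abrams}; see also \cite{PS}]\label{thm:abrams}
The spaces $C^n(\Gamma)$ and $UC^n(\Gamma)$ are path-connected. Once every edge of $\Gamma$ has been subdivided into $n+1$ edges, they deformation retract onto $D^n(\Gamma)$ and $UD^n(\Gamma)$, respectively.
\end{thm}

The next estimate is due to Farley and Sabalka \cite{FS}. We prove it by filtering with a height function, in the manner of Bestvina and Brady \cite{BB}.

\begin{lemma}\label{lemma:dim}
Each of $C^n(\Gamma)$ and $UC^n(\Gamma)$ is homotopy equivalent to a finite CW complex of dimension at most $\ell$.
\end{lemma}

\begin{proof}
Subdivide as in Theorem \ref{thm:abrams}, and let $K$ be $D^n(\Gamma)$ or $UD^n(\Gamma)$. Root $\Gamma$ at a vertex of degree 1. The \emph{height} of a 0-cell of $K$ is the sum of the distances from its $n$ points to the root. Each cube has a unique highest corner, its \emph{top}, obtained by replacing each of its edges by the endpoint farther from the root. List the 0-cells $x_1,x_2,\dots$ in order of nondecreasing height, and let $K_j$ be the subcomplex of cubes with top among $x_1,\dots,x_j$. We show by induction, starting from $K_0=\emptyset$, that $K_j$ has the homotopy type of a finite complex of dimension at most $\ell$.

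The cubes of $K_j$ not in $K_{j-1}$ are those with top $x=x_j$, and no other cube of $K_j$ has $x$ as a corner. For each vertex $w$ of $\Gamma$ not occupied by $x$, let $N_w$ be the set of children of $w$ that are occupied by $x$. The new cubes arise from $x$ by choosing at most one $u$ in each $N_w$ and replacing it by the edge $uw$.

Suppose some $N_w$ has a single element $u$. The new cubes then form pairs $c\subset c'$, where $c'$ comes from $c$ by replacing $u$ with $uw$. Once all pairs of larger dimension are removed, $c$ is a free face of $c'$. Hence $K_j$ collapses onto $K_{j-1}$.

Otherwise every nonempty $N_w$ has at least two elements, which forces $w$ to be essential. These sets are disjoint sets of points of $x$, so there are at most $\ell$ of them. Thus $K_j$ arises from $K_{j-1}$ by attaching cells of dimension at most $\ell$, and cellular approximation of the attaching maps completes the step.
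\end{proof}

We turn to the loops used for the lower bound. A \emph{tripod} at an essential vertex $v$ is a union $Y$ of three short closed segments issuing from $v$ along different edges and containing no other vertex. Number its tips $1,2,3$. Put two points on tips 1 and 2, and let them take turns moving to the vacant tip:
\begin{equation}\label{eq:loop}
(1,2)\to(3,2)\to(3,1)\to(2,1)\to(2,3)\to(1,3)\to(1,2).
\end{equation}
This is the familiar loop in $C^2(Y)$ (see \cite{Abrams,Ghrist}). An \emph{exchange} on $Y$ is a loop in $UC^n(\Gamma)$ in which two points follow \eqref{eq:loop} while the other $n-2$ rest outside $Y$.

\begin{lemma}\label{lemma:circle}
Let $\gamma$ be an exchange on a tripod at $v$. Write $\Gamma-\{v\}=B_1\sqcup B_2\sqcup B_3$, where $B_i$ is a union of branches and contains tip $i$. Let $n_i$ be the number of resting points of $\gamma$ in $B_i$, and put
\[
U_i=\{x\in UC^n(\Gamma):|x\cap B_i|>n_i\}.
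\]
There is a map $f\colon UC^n(\Gamma)\to S^1$ which has nonzero degree on $\gamma$, and degree zero on every loop that stays inside some $U_i$ or stays outside some $U_i$.
\end{lemma}

\begin{proof}
We have $n_1+n_2+n_3=n-2$. A configuration has at least $n-1$ points different from $v$, so it lies in some $U_i$. It has fewer than $n+1$ points, so it does not lie in all three.

Let $\varphi_i(x)$ be the $(n_i+1)$st largest of the $n$ numbers $\operatorname{dist}(p,\Gamma-B_i)$, $p\in x$, listed with multiplicity. This function is continuous, nonnegative, and positive exactly on $U_i$. Therefore
\[
f=\frac{(\varphi_1,\varphi_2,\varphi_3)}{\varphi_1+\varphi_2+\varphi_3}
\]
maps $UC^n(\Gamma)$ to the boundary of the standard triangle, which we identify with $S^1$. It sends $U_i$ into the open star of the $i$th corner and the complement of $U_i$ into the opposite side. Both of these are intervals, which proves the assertion about degree zero.

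While one of the two moving points waits at tip $i$, the loop $\gamma$ is in $U_i$. In the six moves of \eqref{eq:loop}, the waiting point is at tips $2,3,1,2,3,1$. So $f\circ\gamma$ is a concatenation of six paths lying in the open stars of these corners, in this order, and it winds twice around the triangle.
\end{proof}

\section{Motion planning on trees}\label{sec:planning}

We need three general facts about topological complexity.

\begin{thm}[\cite{FarberTC}]\label{thm:farber}
Let $X$ have the homotopy type of a connected finite CW complex $L$.
\begin{enumerate}
\item $TC(X)=TC(L)$.
\item $TC(L)\le2\dim L+1$.
\item If $u_1,\dots,u_p\in H^1(X;\Q)$ and the product of the zero-divisors $u_j\times1-1\times u_j$ is nonzero in $H^p(X\times X;\Q)$, then $TC(X)\ge p+1$.
\end{enumerate}
\end{thm}

Together with Lemma \ref{lemma:dim}, the first two give the upper bound.

\begin{cor}\label{cor:upper}
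Both $TC(C^n(\Gamma))$ and $TC(UC^n(\Gamma))$ are at most $2\ell+1$.
\end{cor}

For the lower bound we compare two ways of placing the robots. In each, two robots are assigned to each of $\ell$ essential vertices and the others are parked.

\begin{lemma}\label{lemma:lower}
Let $S$ and $S'$ be sets of $\ell$ essential vertices, and let $P$ and $P'$ be sets of $n-2\ell$ points of $\Gamma$ which are not vertices. Suppose that every vertex of degree 3 in $S\cap S'$ has a branch $B$ for which
\[
d(B):=\bigl(2|S\cap B|+|P\cap B|\bigr)-\bigl(2|S'\cap B|+|P'\cap B|\bigr)
\]
is nonzero. Then $TC(C^n(\Gamma))$ and $TC(UC^n(\Gamma))$ are at least $2\ell+1$.
\end{lemma}

\begin{proof}
Choose tripods $Y_v$ at the vertices $v\in S$, disjoint from each other and from $P$. Choose tripods $Y'_v$ for $S'$ and $P'$ in the same way. If $v\in S\cap S'$ has degree greater than 3, let $Y_v$ and $Y'_v$ use different triples of edges.

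Let $T=(S^1)^\ell$. Running \eqref{eq:loop} independently on the tripods $Y_v$, with the remaining points fixed at $P$ and with any labeling, defines a map $g\colon T\to C^n(\Gamma)$. Its coordinate circles project to exchanges $\gamma_v$, $v\in S$, in $UC^n(\Gamma)$. A branch $B$ at $v$ contains exactly $2|S\cap B|+|P\cap B|$ resting points of $\gamma_v$. Define $g'$ and $\gamma'_v$, $v\in S'$, likewise.

We claim that for each of these $2\ell$ exchanges, some map $UC^n(\Gamma)\to S^1$ has nonzero degree on it and degree zero on the others. By symmetry it suffices to consider $\gamma_v$. Choose $B_1,B_2,B_3$ as in Lemma \ref{lemma:circle}. If $v\in S'$ and $v$ has degree greater than 3, take one of the $B_i$ to be a single branch which meets $Y_v$ but not $Y'_v$. The resulting map $f$ has nonzero degree on $\gamma_v$. Each of the other exchanges is of one of three kinds.
\begin{itemize}
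\item It takes place at a vertex other than $v$. Its tripod then lies in one branch at $v$, so every $|x\cap B_i|$ is constant along it.
\item It is $\gamma'_v$, and $v$ has degree greater than 3. Then $|x\cap B_i|$ is constant along it for the $B_i$ which misses $Y'_v$.
\item It is $\gamma'_v$, and $v$ has degree 3. The $B_i$ are then the three branches at $v$. Let $n'_i$ be the number of resting points of $\gamma'_v$ in $B_i$. The differences $n_i-n'_i=d(B_i)$ have sum zero and are not all zero. Hence $n'_i>n_i$ for some $i$, and $\gamma'_v$ stays in $U_i$.
\end{itemize}
In each case the loop stays inside or outside some $U_i$, so $f$ has degree zero on it. This proves the claim.

Now let $X$ be $C^n(\Gamma)$ or $UC^n(\Gamma)$, and regard $g$ and $g'$ as maps to $X$. Pull back a generator of $H^1(S^1;\Q)$ to $X$ by each of the $2\ell$ maps of the claim. After rescaling, we obtain classes $u_1,\dots,u_{2\ell}\in H^1(X;\Q)$, each equal to 1 on its own coordinate circle and 0 on the other $2\ell-1$. The classes
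\[
(g\times g')^*(u_j\times1-1\times u_j)=g^*u_j\times1-1\times (g')^*u_j
\]
are therefore, up to sign, the standard basis of $H^1(T\times T;\Q)$. Their product is nonzero, and Theorem \ref{thm:farber}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\ell=m$ in part (1) and $\ell=q$ in part (2). By Corollary \ref{cor:upper}, it remains to find $S,S',P,P'$ as in Lemma \ref{lemma:lower}.

\textbf{Part (1).} Let $S=S'$ be the set of all essential vertices, and take an allowable family of $k$ arcs. None of its endpoints is a vertex of degree 3. We can therefore displace the endpoints slightly so that they are distinct and are not vertices, without changing $\eta$ on the branches at vertices of degree 3. Choose a set $Z$ of $n-2m-k$ further points which are not vertices, and put
\[
P=Z\cup\{a_1,\dots,a_k\},\qquad P'=Z\cup\{b_1,\dots,b_k\}.
\]
Then $d(B)=\eta(B)$ for every branch $B$ at a vertex of degree 3, so the hypothesis of the lemma is allowability.

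\textbf{Case (2a).} If $r\ge q$, let $S=S'$ consist of $q$ vertices of degree greater than 3. If $r<q$, choose two disjoint sets of $q-r$ vertices of degree 3, and add all $r$ vertices of larger degree to each to form $S$ and $S'$. In either event $S\cap S'$ contains no vertex of degree 3, so any $P$ and $P'$ will do.

\textbf{Cases (2b) and (2c).} In (2b), put $\mathcal W'=\emptyset$. In (2c) with $s'\ge q-r$, take the empty family of arcs and $\mathcal W=\emptyset$, so that $k=0$ and $r'=r$. In all cases we now have an anchored family of $k\ge0$ arcs which is allowable for $\mathcal W$ and has no endpoint in $\mathcal W\cup\mathcal W'$, and
\[
|\mathcal W\cup\mathcal W'|\ge q-r'-k.
\]
The right side is positive: counting essential vertices gives $2k+r'\le r+s$, whence $2(k+r')\le2r+s<2q$. Let $R$ consist of $q-r'-k$ vertices of $\mathcal W\cup\mathcal W'$ together with the $r'$ vertices of degree greater than 3 that are not endpoints. The sets
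\[
S=R\cup\{a_1,\dots,a_k\},\qquad S'=R\cup\{b_1,\dots,b_k\}
\]
have $q$ elements each, and $S\cap S'=R$. If $\epsilon=0$, let $P=P'=\emptyset$. If $\epsilon=1$, shorten $A_0$ slightly so that its endpoints $p,p'$ are not vertices and its interior still contains $\mathcal W'$, and let $P=\{p\}$ and $P'=\{p'\}$.

Let $v\in R$ have degree 3, so that $v\in\mathcal W\cup\mathcal W'$. For each branch $B$ at $v$,
\[
d(B)=2\eta(B)+\bigl(|P\cap B|-|P'\cap B|\bigr),
\]
and the term in parentheses is $-1$, $0$ or $1$. If $v\in\mathcal W$, some branch has $\eta(B)\ne0$, and then $d(B)\ne0$. If $v\in\mathcal W'$, then $v$ separates $p$ from $p'$, so $d(B)$ is odd for the branch containing $p$. Thus Lemma \ref{lemma:lower} applies.
\end{proof}

When $\Gamma$ has no vertex of degree 3, every choice of $S,S',P,P'$ satisfies the hypothesis of Lemma \ref{lemma:lower}. This recovers the following consequence noted in \cite{Scheirer}.

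\begin{cor}
If $\Gamma$ has $m\ge1$ essential vertices, all of degree at least 4, then for every $n\ge2$,
\[
TC(C^n(\Gamma))=TC(UC^n(\Gamma))=2\min\{m,\lfloor n/2\rfloor\}+1.
\]
\end{cor}

\end{document}
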